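\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bz}{\mathbf{z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\SL}{SL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
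\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Undecidability of the cluster type problem]{The cluster type problem for hypersurface complements is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no algorithm decides whether the complement of a hypersurface $B\subset\pp^n$ contains an open algebraic torus, nor whether this complement is a variety of cluster type.
This holds for each fixed $n\geq 26$ and each fixed large degree, in particular in degree $n+1$ for $n$ large.
More precisely, we encode any recursively enumerable set in a one-parameter family of hypersurfaces.
It follows that the cluster type property is not constructible in families of smooth affine varieties.
We also show that the existence of an open torus is not constructible for complements of quintic threefolds.
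The main tool is a criterion for the complement of a family of quadrics over a torus to be of cluster type.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A toric variety contains an open torus $\Gm^n$, and the invariant volume form of this torus has a pole along every boundary divisor.
If one only asks that the volume form have no zeros, one obtains the varieties of \emph{cluster type} (see Definition~\ref{def:ct}).
This notion is due to Corti~\cite{Cor23} and to Enwright, Figueroa, and Moraga~\cite{EFM24}.
It was designed to include both toric varieties and spectra of cluster algebras, and it is studied for projective and for affine varieties (see~\cite{EFMS25,Mor26}).
The basic problem of the subject is to recognize which varieties are of cluster type or, more generally, which varieties contain an open torus.

Complements of hypersurfaces $B\subset \pp^n$ are the first test case.
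The complement of a nodal plane cubic contains an open torus by the work of Gross, Hacking, and Keel~\cite[Proposition 1.3]{GHK15}.
Building on Ducat's birational classification of quartic surface pairs~\cite{Duc24}, Alves da Silva, Figueroa, and Moraga~\cite{AdSFM24} asked which semi-log canonical quartic surfaces have a torus in their complement. They settled the reducible case and part of the non-normal case.
Moraga and Oda~\cite{MO26} completed this classification, and the answer is an explicit finite list of families.
In arbitrary dimension, Ji and Moraga~\cite{JM24} proved that being of cluster type is a constructible condition in families of $\qq$-factorial terminal Fano varieties, in contrast with rationality.

These results suggest that an open torus might always be detected by finitely many algebraic conditions.
We show that in general it cannot be detected by any algorithm.

\begin{theorem}\label{introthm:undecidable}
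There is an integer $d_0$ with the following property.
Fix $n\geq 26$ and $d\geq d_0$.
Then, neither of the following questions about a reduced hypersurface $B\subset \pp^n_\cc$ of degree $d$, given by an equation with rational coefficients, is decidable:
\begin{enumerate}
\item Is there an open embedding $\Gm^n\hookrightarrow \pp^n\setminus B$?
\item Is the smooth affine variety $\pp^n\setminus B$ of cluster type?
\end{enumerate}
In particular, both are undecidable for anticanonical hypersurfaces of $\pp^n$, for every large $n$.
\end{theorem}

Since $n$ and $d$ are fixed, this is a statement about a single linear system.
We deduce it from the following theorem, which shows how complicated the cluster type locus can be along a curve in that system.

\begin{theorem}\label{introthm:universal}
Let $S\subseteq \zz$ be a recursively enumerable set.
There is an integer $d_0$ such that, for every $n\geq 26$ and $d\geq d_0$, there is a form $F\in \qq[\lambda^{\pm1}][x_0,\dots,x_n]$ of degree $d$ with the following properties.
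For every $\lambda\in\cc^*$, it defines a reduced hypersurface $B_\lambda\subset\pp^n$, and:
\begin{enumerate}
\item if $\lambda=2^a$ with $a\in S$, then $\pp^n\setminus B_\lambda$ contains an open torus and is of cluster type;
\item if $\pp^n\setminus B_\lambda$ contains an open torus or is of cluster type, then $\lambda=2^a3^b$ with $a\in S$ and $b\in\zz$.
\end{enumerate}
\end{theorem}

Taking $S=\zz$, we see that the theorem of Ji and Moraga has no affine counterpart.

\begin{corollary}\label{introcor:constructible}
There is a smooth affine morphism $\mathcal{U}\rightarrow \Gm$ for which the set of closed points with a cluster type fiber is countably infinite. In particular, this set is not constructible.
\end{corollary}

For open tori, constructibility already fails one dimension above quartic surfaces.

\begin{theorem}\label{introthm:quintic}
The reduced quintic threefolds $B\subset\pp^4$ whose complement contains an open torus do not form a constructible subset of $|\mathcal{O}_{\pp^4}(5)|$.
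\end{theorem}

These theorems put no restriction on the singularities of $B$, and our anticanonical examples are not semi-log canonical.
Thus, we do not settle the narrower problem of recognizing cluster type pairs among projective log Calabi--Yau pairs (see Question~\ref{quest:lc}).

The geometric input for Theorem~\ref{introthm:universal} is the following criterion.
It is in the spirit of the criteria of~\cite{AdSFM24} for pairs fibered over a toric variety.
Here, however, the answer depends on the special fibers and on the global way in which they fit together.

\begin{theorem}\label{introthm:criterion}
Let $T=\Spec R$ be an algebraic torus.
Let $q$ be a quadratic form on $R^N$, of rank at least two over the fraction field of $R$, and set $\langle \bv,\bw\rangle:=q(\bv+\bw)-q(\bv)-q(\bw)$.
Let
\[
U_q:=\{1+q\neq 0\}\subset T\times \aff^N.
\]
The following conditions are equivalent:
\begin{enumerate}
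\item $U_q$ is of cluster type;
\item $U_q$ contains an open torus;
\item there are $\bv,\bw\in R^N$ with $q(\bv)=0$ and $\langle\bv,\bw\rangle=1$.
\end{enumerate}
\end{theorem}

By letting the rank of $q$ drop along subschemes $W_0\subset W\subset T$, we turn condition (3) into the problem of extending a morphism from $W_0$ to $W$, with values in the smooth affine quadric surface $Q$.
This surface has the homotopy type of $S^2$.
\v{C}adek, Kr\v{c}\'al, Matou\v{s}ek, Vok\v{r}\'inek, and Wagner~\cite{CKMVW14} proved that the extension problem for continuous maps to $S^2$ is undecidable. We borrow their idea of encoding quadratic Diophantine systems as obstructions to extension.
We do so through products of commutators, as in the work of Duchin, Liang, and Shapiro on equations in the Heisenberg group~\cite{DLS15}.
Topology alone does not suffice, for two reasons.
An integer solution has to produce a \emph{polynomial} extension, and for this we use the classical description of Steinberg symbols by polynomial loops in $\SL_2$ (see~\cite{Mil71,Jar83}).
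Moreover, topological obstructions are constructible in algebraic families, so the parameter $\lambda$ has to be detected by an algebraic line bundle.

The closest earlier undecidability result that we know of is due to Kanel-Belov and Chilikov~\cite{KBC19}, and concerns embeddings of one affine variety into another of larger dimension.
We refer to~\cite{Poo14} for a survey of related problems.

Section~\ref{sec:prelim} collects definitions and the external results that we use.
Section~\ref{sec:quadrics} contains the proof of Theorem~\ref{introthm:criterion} and the reduction to an extension problem.
In Section~\ref{sec:loops}, we compare polynomial and continuous loops in $Q$.
Theorems~\ref{introthm:undecidable} and~\ref{introthm:universal} are proved in Section~\ref{sec:main}, and Theorem~\ref{introthm:quintic} in Section~\ref{sec:quintic}.
Section~\ref{sec:ex} closes the article with examples and open questions.

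\section{Preliminaries}\label{sec:prelim}

All varieties are complex.
An \emph{open torus} in an $n$-dimensional variety is a Zariski open subset isomorphic to $\Gm^n$.
We write
\[
\Omega_n:=\frac{dx_1\wedge\dots\wedge dx_n}{x_1\cdots x_n}
\]
for the volume form of $\Gm^n$.
Commutators are $[x,y]=xyx^{-1}y^{-1}$.

\subsection{Cluster type varieties}
In this subsection, we recall the definition of cluster type varieties from~\cite[Definition 2.6]{Mor26} and prove the one necessary condition that we need.

\begin{definition}\label{def:ct}
A birational map $\Gm^n\dashrightarrow U$ is an \emph{embedding in codimension one} if it is an open embedding away from a closed subset of $\Gm^n$ of codimension at least two.
A normal variety $U$ is \emph{of cluster type} if it admits an embedding in codimension one $\Gm^n\dashrightarrow U$ for which the rational form $\Omega_n$ has no zeros on $U$.
\end{definition}

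The next lemma is an elementary affine analog of~\cite[Theorem 3.4]{AdSFM24}.

\begin{lemma}\label{lem:section}
Let $U$ be an affine variety and $\pi\colon U\rightarrow \Gm^r$ a dominant morphism with irreducible general fiber.
Let $j\colon \Gm^n\dashrightarrow U$ be an embedding in codimension one.
Then, $j$ is a morphism, and $\pi\circ j$ is a coordinate projection up to an automorphism of the variety $\Gm^n$.
In particular, $\pi$ has a section.
\end{lemma}

\begin{proof}
The map $j$ is a morphism because it is defined in codimension one, its source is smooth, and its target is affine.
Every unit on $\Gm^n$ is a scalar multiple of a character.
Hence, $\pi\circ j$ is a homomorphism followed by a translation.
It is dominant, so it is surjective, and after translating the source we may assume it is a homomorphism.
As $j$ is birational, the general fiber of $\pi\circ j$ is irreducible.
So the kernel is a subtorus, and every subtorus is a direct factor.
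\end{proof}

We will also use the following theorem of Swan~\cite{Swa78}.

\begin{theorem}\label{thm:swan}
Every finitely generated projective module over $\cc[s_1^{\pm1},\dots,s_r^{\pm1}]$ is free.
\end{theorem}

\subsection{Diophantine sets}
A set $S\subseteq \zz$ is \emph{recursively enumerable} if some algorithm lists its elements.
There are such sets for which membership is undecidable.
The following is the theorem of Davis, Putnam, Robinson, and Matiyasevich (see~\cite{Mat93}).

\begin{theorem}\label{thm:dprm}
Let $S\subseteq\zz$ be recursively enumerable.
There are finitely many polynomials in $\zz[z_1,\dots,z_k]$, each of degree at most two, such that $a\in S$ if and only if they have a common zero in $\zz^k$ with $z_1=a$.
\end{theorem}

The usual statement has a single polynomial of arbitrary degree.
One passes to degree two by introducing a new variable for each partial product in each monomial.

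\section{Complements of quadrics over tori}\label{sec:quadrics}

In this section, we prove Theorem~\ref{introthm:criterion}. Then, we show that its third condition can express an extension problem.

\begin{proof}[Proof of Theorem~\ref{introthm:criterion}]
Let $s_1,\dots,s_r$ be coordinates on $T$ and set $\tau:=1+q$.

First, assume (3).
Replacing $\bw$ with $\bw-q(\bw)\bv$, we may assume that $q(\bw)=0$.
Then, $R^N=R\bv\oplus R\bw\oplus K$, where $K$ is the orthogonal complement of $\bv$ and $\bw$.
The module $K$ is free by Theorem~\ref{thm:swan}.
So, after an $R$-linear change of coordinates, we have
\[
q=x_1x_2+q'(x_3,\dots,x_N).
\]
On the open set $\{x_1x_3\cdots x_N\neq0\}\subset U_q$, we can solve for $x_2=(\tau-1-q')/x_1$.
Hence, this open set is a torus with coordinates $s_1,\dots,s_r,x_1,\tau,x_3,\dots,x_N$.
Since $\partial\tau/\partial x_2=x_1$, its volume form is
\[
\Omega_r\wedge\frac{dx_1\wedge\dots\wedge dx_N}{\tau\, x_3\cdots x_N}.
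\]
This form has no zeros on $U_q$, so (1) and (2) hold.

Now, assume (1) or (2).
In both cases, there is an embedding in codimension one from a torus to $U_q$.
Consider $\pi:=(s,\tau)\colon U_q\rightarrow T\times\Gm$.
Its general fiber is an affine quadric $\{q_s=c\}$ with $c\neq 0$ and $q_s$ of rank at least two, so it is irreducible.
By Lemma~\ref{lem:section}, the morphism $\pi$ has a section.
In other words, there is $x(\tau)\in R[\tau^{\pm1}]^N$ with
\[
q(x(\tau))=\tau-1.
\]
Set $\bv:=x(1)$ and $\bw:=\frac{dx}{d\tau}(1)$.
Evaluating this identity and its derivative at $\tau=1$ gives (3).
\end{proof}

\begin{notation}
We write
\[
Q:=\{e\in M_2(\cc)\mid \tr e=1,\ \det e=0\}.
\]
This is a smooth affine quadric surface. By the Cayley--Hamilton theorem, it parametrizes the idempotent matrices of rank one.
Its base point is $e_*:=\diag(1,0)$.
The images of the idempotents form a line bundle $\mathcal{L}$ on $Q$.
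For $2\times 2$ matrices, the adjugate $\adj M=(\tr M)I-M$ is linear in $M$, and
\begin{equation}\label{eq:polar}
\det(M+M')-\det M-\det M'=\tr(M\adj M').
\end{equation}
\end{notation}

\begin{proposition}\label{prop:extension}
Let $T=\Spec R$ be a torus and let $g_1,\dots,g_l,h_1,\dots,h_k\in R$, with $g_1\neq 0$.
Let $W\subset T$ be the subscheme defined by the $g_i$, and $W_0\subset W$ the subscheme defined by the $g_i$ and the $h_j$.
Assume that $W_0$ is connected.
Let $E\in M_2(R)$ be a matrix of trace one whose restriction to $W_0$ is a morphism $e_0\colon W_0\rightarrow Q$.
Consider the quadratic form
\begin{equation}\label{eq:form}
q:=\det X+z\sum_{i=1}^l g_iy_i,
\qquad\text{where}\qquad
X:=\alpha E+\beta(I-E)+\sum_{j=1}^k h_jX_j.
\end{equation}
Its $3k+l+3$ variables are $\alpha,\beta,z,y_1,\dots,y_l$ and the entries of traceless $2\times2$ matrices $X_1,\dots,X_k$.
Then, $q$ satisfies the equivalent conditions of Theorem~\ref{introthm:criterion} if and only if $e_0$ extends to a morphism $W\rightarrow Q$.
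\end{proposition}

\begin{proof}
Since $g_1\neq 0$, the form $q$ has rank at least two.
We work with condition (3).

Assume that $e\colon W\rightarrow Q$ extends $e_0$.
The matrix $e-E|_W$ is traceless and vanishes on $W_0$.
So there are traceless $Y_j\in M_2(R)$ with $e=E+\sum h_jY_j$ on $W$.
Define $\bv$ by $(\alpha,\beta,X_j,z)=(1,0,Y_j,1)$, with the $y_i$ still to be chosen.
As $\det X(\bv)$ vanishes on $W$, we can choose them so that $q(\bv)=0$.
Define $\bw$ by $(\alpha,\beta,X_j,z)=(0,1,-Y_j,0)$ and $y_i=y_i'$.
Then, $X(\bw)=I-e$ on $W$, and
\[
\langle \bv,\bw\rangle=\tr\bigl(X(\bv)\adj X(\bw)\bigr)+\sum g_iy_i'.
\]
On $W$, the first summand equals $\tr(e^2)=1$.
Hence, we can choose the $y_i'$ so that $\langle\bv,\bw\rangle=1$.

Conversely, let $\bv$ and $\bw$ satisfy (3), and set
\[
e:=\bigl(X(\bv)\adj X(\bw)\bigr)|_W.
\]
On $W$, we have $q=\det X$. Thus, $\det e=0$, and $\tr e=1$ by~\eqref{eq:polar}.
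So $e$ is a morphism $W\rightarrow Q$.
On $W_0$, we have $X(\bv)=\alpha e_0+\beta(I-e_0)$ and $X(\bw)=\alpha'e_0+\beta'(I-e_0)$ for some regular functions $\alpha,\beta,\alpha',\beta'$.
It follows that, on $W_0$,
\[
e=\alpha\beta' e_0+\beta\alpha'(I-e_0),\qquad
\alpha\beta'+\beta\alpha'=\tr e=1,\qquad
\alpha\beta=\det X(\bv)=0.
\]
Hence, $\alpha\beta'$ is an idempotent function on the connected scheme $W_0$, so it equals $1$ or $0$.
In the first case, $e$ extends $e_0$. In the second case, $I-e$ does.
\end{proof}

\section{Loops in the affine quadric}\label{sec:loops}

In this section, we study two groups built from families of loops in $Q$ parametrized by a two-dimensional torus.
The first is algebraic and will be used to construct morphisms.
The second is topological and will be used to obstruct them.
Throughout, $A:=\cc[t_1^{\pm1},t_2^{\pm1}]$, and $t^{\bn}:=t_1^{n_1}t_2^{n_2}$ for $\bn=(n_1,n_2)\in\zz^2$.

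\subsection{Polynomial loops}
Let $\Gamma$ be the group of matrices $\gamma\in \SL_2(A[\theta])$ such that $\gamma(0)=I$ and $\gamma(1)$ is diagonal.
Let $\kappa\colon\Gamma\rightarrow A^\times$ be the homomorphism sending $\gamma$ to the upper left entry of $\gamma(1)$.
Each $\gamma\in\Gamma$ defines a family of loops in $Q$ based at $e_*$:
\begin{equation}\label{eq:loop}
e_\gamma(\theta):=\gamma(\theta)e_*\gamma(\theta)^{-1}=e_*+\theta(1-\theta)\phi_\gamma(\theta).
\end{equation}
The second equality defines a traceless matrix $\phi_\gamma\in M_2(A[\theta])$.

For $c\in A^\times$, set
\[
w_c(\theta):=
\begin{pmatrix}1&c\theta\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-c^{-1}\theta&1\end{pmatrix}
\begin{pmatrix}1&c\theta\\0&1\end{pmatrix}
\qquad\text{and}\qquad
\delta_c:=w_cw_1^{-1}.
\]
Then, $\delta_c(0)=I$ and $\delta_c(1)=\diag(c,c^{-1})$.
So $\delta_c\in\Gamma$ and $\kappa(\delta_c)=c$.
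Note that $\delta_1=I$ and that the entries of $\delta_c$ lie in $\zz[c^{\pm1},\theta]$.

Let $\Gamma_0\subset \Gamma$ be the set of matrices $H(\theta,1)$, where $H\in\SL_2(A[\theta,\eta])$ satisfies
\begin{equation}\label{eq:homotopy}
H(\theta,0)=H(0,\eta)=H(1,\eta)=I.
\end{equation}
Condition~\eqref{eq:homotopy} is preserved by products, inverses, and conjugation by any $\gamma(\theta)$.
Hence, $\Gamma_0$ is a normal subgroup of $\Gamma$ contained in $\ker\kappa$.

\begin{lemma}\label{lem:commutator}
Let $\zeta:=[\delta_{t_1},\delta_{t_2}]$. For all $\bn,\bn'\in\zz^2$, we have
\[
[\delta_{t^{\bn}},\delta_{t^{\bn'}}]=\zeta^{\det(\bn,\bn')}\quad\text{in }\Gamma/\Gamma_0.
\]
\end{lemma}

\begin{proof}
Let $\gamma\in\Gamma$ and $\gamma'\in\ker\kappa$.
The matrix $H:=[\gamma'(1-\eta+\eta\theta),\gamma(\theta)]$ satisfies~\eqref{eq:homotopy}, and $H(\theta,1)=[\gamma',\gamma]$.
Thus, $\Gamma/\Gamma_0$ is a central extension of the abelian group $A^\times$.
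In such an extension, the commutator descends to an alternating bimultiplicative pairing on the quotient.
The formula follows.
\end{proof}

\begin{lemma}\label{lem:triangle}
Let $\gamma_1,\gamma_2,\gamma_3\in\Gamma$ satisfy $\gamma_1\gamma_2=\gamma_3$ in $\Gamma/\Gamma_0$.
Then, there is $e\in Q(A[u,v])$ with
\[
e(1,\theta)=e_{\gamma_1}(\theta),\qquad e(\theta,0)=e_{\gamma_2}(\theta),\qquad e(\theta,\theta)=e_{\gamma_3}(\theta).
\]
\end{lemma}

\begin{proof}
Choose $H$ satisfying~\eqref{eq:homotopy} with $H(\theta,1)=\gamma_3(\gamma_1\gamma_2)^{-1}$, and set
\[
M(u,v):=H(v,1-u+v)\,H(1-u+v,v)^{-1}\,\gamma_1(v)\,\gamma_2(u).
\]
Then, $M(1,\theta)=\gamma_1(\theta)\gamma_2(1)$, $M(\theta,0)=\gamma_2(\theta)$, and $M(\theta,\theta)=\gamma_3(\theta)$.
Since $\gamma_2(1)$ commutes with $e_*$, we can take $e:=Me_*M^{-1}$.
\end{proof}

\subsection{Continuous loops}
Let $\bS:=\{|t_1|=|t_2|=1\}\subset\Gm^2$.
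Let $\Pi$ be the fundamental group of the space of continuous maps $\bS\rightarrow Q$, based at the constant map $e_*$.
In a product $xy$, the loop $y$ is traversed first.

An element $x\in \Pi$ is represented by a map $f\colon[0,1]\times\bS\rightarrow Q$ with $f(0,t)=f(1,t)=e_*$.
The line bundle $f^*\mathcal{L}$ is trivial on $\{0\}\times \bS$, so it has a nowhere vanishing continuous section $\xi$.
Write
\begin{equation}\label{eq:clutch}
\xi(1,t)=\nu(t)\,\xi(0,t).
\end{equation}
The map $\nu\colon\bS\rightarrow\cc^*$ is homotopic to $t^{\bn}$ for a unique $\bn\in\zz^2$, and we set $\deg x:=\bn$.
Let $\sigma,\tau_1,\tau_2$ be the standard basis of $H^1(S^1\times\bS,\zz)$.
The line bundle induced on $S^1\times\bS$ has clutching function $\nu$, so its first Chern class is
\begin{equation}\label{eq:chern}
\pm\,\sigma\cup(n_1\tau_1+n_2\tau_2),
\end{equation}
with a sign independent of $x$.
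In particular, $\deg x$ is well defined.
For $\gamma\in\Gamma$ and $f=e_\gamma$, we can take $\xi$ to be the first column of $\gamma$, and then $\nu=\kappa(\gamma)$.

\begin{lemma}\label{lem:obstruction}
If $\prod_{j=1}^g[x_j,y_j]=1$ in $\Pi$, then $\sum_{j=1}^g\det(\deg x_j,\deg y_j)=0$.
\end{lemma}

\begin{proof}
The relation gives a continuous map $f\colon \Sigma\times\bS\rightarrow Q$, where $\Sigma$ is a closed oriented surface of genus $g$. This map is constant over the base point of $\Sigma$, and it induces $x_j$ and $y_j$ on a symplectic basis of loops $a_j,b_j$.
The class $c:=c_1(f^*\mathcal{L})$ restricts to zero on $\bS$, so
\[
c=c_0+\eta_1\cup\tau_1+\eta_2\cup\tau_2,
\]
with $c_0\in H^2(\Sigma,\zz)$ and $\eta_1,\eta_2\in H^1(\Sigma,\zz)$.
As $Q$ is an affine surface, $H^4(Q,\zz)=0$. Therefore,
\[
0=c^2=-2\,\eta_1\cup\eta_2\cup\tau_1\cup\tau_2.
\]
We conclude that
\[
0=\int_\Sigma\eta_1\cup\eta_2=\sum_{j=1}^g\bigl(\eta_1(a_j)\eta_2(b_j)-\eta_2(a_j)\eta_1(b_j)\bigr).
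\]
By~\eqref{eq:chern}, the $j$-th summand is $\det(\deg x_j,\deg y_j)$.
\end{proof}

\subsection{Equations in the two groups}
Lemmas~\ref{lem:commutator} and~\ref{lem:obstruction} allow us to describe a Diophantine set by one system of equations, read in either group.

\begin{proposition}\label{prop:system}
Let $S\subseteq\zz$ be recursively enumerable.
There are an integer $m\geq 4$ and a set $\cR\subset\{1,\dots,m\}^3$, containing $(1,i,i)$ and $(i,1,i)$ for all $i$, with the following properties:
\begin{enumerate}
\item If $a\in S$, then there are $\gamma_1,\dots,\gamma_m\in\Gamma$ with
\[
\gamma_1=I,\qquad\gamma_2=\delta_{t_1},\qquad\gamma_3=\delta_{t_2},\qquad\gamma_4=\delta_{t_1^a},
\]
such that $\gamma_i\gamma_j=\gamma_k$ in $\Gamma/\Gamma_0$ for all $(i,j,k)\in\cR$.
\item Let $x_1,\dots,x_m\in\Pi$ satisfy $x_ix_j=x_k$ for all $(i,j,k)\in\cR$.
If $\deg x_2=(1,0)$ and $\deg x_3=(0,1)$, then $\deg x_4=(a,0)$ with $a\in S$.
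\end{enumerate}
\end{proposition}

\begin{proof}
Take a quadratic system in $z_1,\dots,z_r$ describing $S$ as in Theorem~\ref{thm:dprm}.
Set $\bn_2:=(1,0)$ and $\bn_3:=(0,1)$.
For each $j$, introduce two unknown vectors $\bz_j=\bn_{2j+2}$ and $\bz_j'=\bn_{2j+3}$ in $\zz^2$.
The equations
\[
\det(\bn_2,\bz_j)=0,\qquad \det(\bz_j',\bn_3)=0,\qquad \det(\bz_j,\bn_3)+\det(\bz_j',\bn_2)=0
\]
say that $\bz_j=(z_j,0)$ and $\bz_j'=(0,z_j)$ for an integer $z_j$.
When they hold,
\[
1=\det(\bn_2,\bn_3),\qquad z_j=\det(\bz_j,\bn_3),\qquad z_iz_j=\det(\bz_i,\bz_j').
\]
We substitute these expressions into the quadratic system.
Integer coefficients are obtained by repeating a term, and signs by swapping its two vectors.
Altogether, we get finitely many equations of the form
\begin{equation}\label{eq:det-system}
\sum_{s}\det(\bn_{i_s},\bn_{j_s})=0.
\end{equation}
The values of $\bn_4$ in their solutions are exactly the vectors $(a,0)$ with $a\in S$.

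To each equation~\eqref{eq:det-system}, we associate the group equation
\begin{equation}\label{eq:group-system}
\prod_s[x_{i_s},x_{j_s}]=1
\end{equation}
in the unknowns $x_2,\dots,x_{2r+3}$.
Add an unknown $x_1$ subject to $x_1x_1=x_1$, an unknown for the inverse of each $x_i$, and an unknown for each initial segment of each word in~\eqref{eq:group-system}.
This rewrites~\eqref{eq:group-system} as a system of equations $x_ix_j=x_k$ that is equivalent to it in every group.
Let $\cR$ be the set of the corresponding triples, together with the redundant triples $(1,i,i)$ and $(i,1,i)$.

If $a\in S$, choose a solution of~\eqref{eq:det-system} with $\bn_4=(a,0)$.
By Lemma~\ref{lem:commutator}, the elements $\gamma_i:=\delta_{t^{\bn_i}}$ solve~\eqref{eq:group-system} in $\Gamma/\Gamma_0$.
Taking $\gamma_1:=I$ and lifting the other auxiliary unknowns to $\Gamma$ proves (1).
In the setting of (2), the vectors $\bn_i:=\deg x_i$ solve~\eqref{eq:det-system} by Lemma~\ref{lem:obstruction}. This proves (2).
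\end{proof}

\section{Hypersurfaces from Diophantine sets}\label{sec:main}

In this section, we realize the system of Proposition~\ref{prop:system} as an extension problem inside a seven-dimensional torus, and we deduce the main theorems.
The unknowns will sit on the sides of a triangle, and each equation will fill in the triangle.
Fix a recursively enumerable set $S$, and let $m$ and $\cR$ be as in Proposition~\ref{prop:system}.

Let $T=\Spec R$ be the torus with coordinates
\[
(s_1,\dots,s_7)=(1+2u,\ 1+2v,\ p_1,\ p_2,\ p_3,\ t_1,\ t_2),
\]
and write $p=(p_1,p_2,p_3)$.
Note that $s_1$ and $s_2$ do not vanish on the real triangle $0\leq v\leq u\leq 1$.
The sides of this triangle lie on the lines defined by
\[
\ell_1:=1-u,\qquad \ell_2:=v,\qquad\ell_3:=u-v.
\]
We use $\theta_1:=v$, $\theta_2:=u$, and $\theta_3:=u$ as coordinates on these lines.
For $c\in\{1,2,3\}$, set $\mu_c:=\ell_1\ell_2\ell_3/\ell_c$.
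The function $\mu_c$ equals $\theta_c(1-\theta_c)$ on $\{\ell_c=0\}$, and it vanishes on the other two lines.
Let $V\subset T$ be the locus where two of the $\ell_c$ vanish. It consists of three disjoint copies of $\Gm^5$, one over each vertex.

Set $\chi(x):=\prod_{i=1}^m(x-i)$.
By interpolation, choose $\rho\in\qq[p_1,p_2,p_3]$ that equals $0$ on $\cR$ and $1$ on $\{1,\dots,m\}^3\setminus\cR$.
Choose also $\psi\in\qq[x,t_1]$ with
\[
\psi(i,t_1)=
\begin{cases}
0&\text{if } i=1,2,3,\\
(t_1-1)(t_1-2)&\text{if }i=4,\\
1&\text{if }5\leq i\leq m.
\end{cases}
\]
For $c\in\{1,2,3\}$, define
\begin{equation}\label{eq:gh}
g_c:=\mu_c\chi(p_c),\qquad g_4:=\ell_1\ell_2\ell_3\,\rho(p),\qquad
h_c:=\mu_c\psi(p_c,t_1),\qquad h_4:=\ell_1\ell_2\ell_3.
\end{equation}
Let $W_0\subset W\subset T$ be the corresponding subschemes, as in Proposition~\ref{prop:extension}.
For $1\leq i\leq m$, set
\[
L_{c,i}:=\{\ell_c=0,\ p_c=i\}\subset T.
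\]

\begin{lemma}\label{lem:W}
The schemes $W$ and $W_0$ are reduced, $W_0$ is connected, and
\begin{align*}
W&=V\cup\bigcup_{c,\,i}L_{c,i}\cup\{p\in\cR\},\\
W_0&=V\cup\bigcup_{c,\,i\leq3}L_{c,i}\cup\bigcup_c\bigl(L_{c,4}\cap\{t_1\in\{1,2\}\}\bigr).
\end{align*}
\end{lemma}

\begin{proof}
The equalities of sets follow from~\eqref{eq:gh} by considering separately the points where two, one, or none of the $\ell_c$ vanish.
Each irreducible piece of $W_0$ lying over a line $\{\ell_c=0\}$ meets the two components of $V$ over that line. So $W_0$ is connected.

We check reducedness in the local ring of a closed point $P\in T$.
The $\ell_c$ vanishing at $P$, the functions $p_c-p_c(P)$, and $t_1-t_1(P)$ are part of a regular system of parameters.
It suffices to show that both ideals are generated by squarefree monomials in these parameters.
Up to units, $g_1,g_2,g_3$ are such monomials.
So is $g_4$ if $p(P)\in\{1,\dots,m\}^3\setminus\cR$.
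Otherwise, $\rho\in(\chi(p_1),\chi(p_2),\chi(p_3))$ locally, and so $g_4\in(g_1,g_2,g_3)$.
The ideal of $W_0$ is
\[
(\ell_1\ell_2\ell_3)+\sum_{c}\mu_c\cdot\bigl(\chi(p_c),\psi(p_c,t_1)\bigr).
\]
Locally, $(\chi(p_c),\psi(p_c,t_1))$ is one of the ideals $(1)$, $(p_c-i)$, $(p_c-4,t_1-1)$, or $(p_c-4,t_1-2)$.
This finishes the proof.
\end{proof}

Next, we prescribe a morphism on $W_0$, depending on $\lambda\in\cc^*$.
We use the notation of~\eqref{eq:loop}.
By interpolation, choose a traceless matrix $\Phi_\lambda(\theta,x)$ with entries in $\qq[\lambda^{\pm1},t_1^{\pm1},t_2^{\pm1}][\theta,x]$ such that
\[
\Phi_\lambda(\theta,1)=0,\quad
\Phi_\lambda(\theta,2)=\phi_{\delta_{t_1}},\quad
\Phi_\lambda(\theta,3)=\phi_{\delta_{t_2}},\quad
\Phi_\lambda(\theta,4)=(t_1-1)\phi_{\delta_\lambda}.
\]
Set
\[
E_\lambda:=e_*+\sum_{c=1}^3\mu_c\,\Phi_\lambda(\theta_c,p_c).
\]
This matrix has trace one, and on $W_0$ it is given by
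\begin{equation}\label{eq:pins}
E_\lambda=
\begin{cases}
e_*&\text{on $V$, on $L_{c,1}$, and on $L_{c,4}\cap\{t_1=1\}$},\\
e_{\delta_{t_1}}(\theta_c)&\text{on }L_{c,2},\\
e_{\delta_{t_2}}(\theta_c)&\text{on }L_{c,3},\\
e_{\delta_\lambda}(\theta_c)&\text{on }L_{c,4}\cap\{t_1=2\}.
\end{cases}
\end{equation}
As $W_0$ is reduced, $E_\lambda$ restricts to a morphism $e_{0,\lambda}\colon W_0\rightarrow Q$.

\begin{proposition}\label{prop:yes}
If $\lambda=2^a$ with $a\in S$, then $e_{0,\lambda}$ extends to a morphism $W\rightarrow Q$.
\end{proposition}

\begin{proof}
Let $\gamma_1,\dots,\gamma_m$ be given by Proposition~\ref{prop:system}(1).
Choose a traceless matrix $\Phi\in M_2(A[\theta,x])$ with $\Phi(\theta,i)=\phi_{\gamma_i}(\theta)$ for all $i$, and set
\[
e':=e_*+\sum_{c=1}^3\mu_c\,\Phi(\theta_c,p_c).
\]
Then, $e'=e_*$ on $V$ and $e'=e_{\gamma_i}(\theta_c)$ on $L_{c,i}$.

For $r=(i,j,k)\in\cR$, let $e_r\in Q(A[u,v])$ be given by Lemma~\ref{lem:triangle} applied to $\gamma_i,\gamma_j,\gamma_k$.
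The traceless matrix $e_r-e'|_{p=r}$ vanishes on the three lines. Hence, it equals $\ell_1\ell_2\ell_3\Psi_r$ for a traceless $\Psi_r\in M_2(A[u,v])$.
Choose a traceless $\Psi\in M_2(A[u,v,p])$ with $\Psi|_{p=r}=\Psi_r$ for all $r\in\cR$, and set
\[
e:=e'+\ell_1\ell_2\ell_3\,\Psi.
\]
This matrix agrees with $e'$ on $V$ and on each $L_{c,i}$, and with $e_r$ on $\{p=r\}$.
By Lemma~\ref{lem:W}, it defines a morphism $W\rightarrow Q$.
The matrix $\gamma_4=\delta_{t_1^a}$ specializes to $\delta_1=I$ at $t_1=1$ and to $\delta_\lambda$ at $t_1=2$.
Comparing with~\eqref{eq:pins}, we see that $e=E_\lambda$ on the reduced scheme $W_0$.
\end{proof}

\begin{proposition}\label{prop:no}
If $e_{0,\lambda}$ extends to a morphism $e\colon W\rightarrow Q$, then $\lambda=2^a3^b$ with $a\in S$ and $b\in\zz$.
\end{proposition}

\begin{proof}
We proceed in two steps.

\smallskip
\textit{Step 1: The topology of $e$ gives an element of $S$.}
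Fix $c$ and $i$, and choose $p\in\Gm^3$ with $p_c=i$.
Restrict $e$ to the subset of $L_{c,i}$ with this value of $p$, with $\theta_c\in[0,1]$, and with $t\in\bS$.
Since $e=e_*$ on $V$, we obtain an element $x_{c,i}\in\Pi$.
It is independent of $p$, because $\{p\in\Gm^3\mid p_c=i\}$ is path connected.

If $p=(i,j,k)\in\cR$, then $e$ is defined over the whole real triangle. Therefore,
\[
x_{1,i}\,x_{2,j}=x_{3,k}.
\]
By~\eqref{eq:pins}, we have $x_{c,1}=1$.
So the triples $(1,i,i)$ and $(i,1,i)$ show that $x_i:=x_{c,i}$ is independent of $c$.
Again by~\eqref{eq:pins}, we have $\deg x_2=(1,0)$ and $\deg x_3=(0,1)$.
By Proposition~\ref{prop:system}(2), we get $\deg x_4=(a,0)$ with $a\in S$.

\smallskip
\textit{Step 2: An algebraic line bundle relates $a$ to $\lambda$.}
Let
\[
Y:=\{\ell_3=0,\ p=(4,4,4)\}\subset L_{3,4}.
\]
This is a torus with coordinates $1+2\theta,t_1,t_2$, where $\theta=\theta_3$.
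Hence, $e^*\mathcal{L}$ has a nowhere vanishing algebraic section $\xi$ on $Y$.
The function $\nu$ defined by~\eqref{eq:clutch} is then a unit of $A$, and it computes $\deg x_4$.
So $\nu=\nu_0t_1^a$ for some $\nu_0\in\cc^*$.

On $Y\cap\{t_1=2\}$, we have $e=e_{\delta_\lambda}(\theta)$.
There, $\xi$ is the product of the first column of $\delta_\lambda$ and a unit of $\cc[t_2^{\pm1},(1+2\theta)^{\pm1}]$.
The ratio of the values of such a unit at $\theta=1$ and at $\theta=0$ is a power of $3$.
Thus, $\nu_02^a\in\lambda\cdot3^{\zz}$.
On $Y\cap\{t_1=1\}$, we have $e=e_*$, and the same argument gives $\nu_0\in 3^\zz$.
We conclude that $\lambda\in 2^a\cdot 3^\zz$.
\end{proof}

We can now prove the main theorems.

\begin{proof}[Proof of Theorem~\ref{introthm:universal}]
Let $q_\lambda=\det X+z\sum g_iy_i$ be the form~\eqref{eq:form} associated with~\eqref{eq:gh} and $E_\lambda$.
Here $k=l=4$, so it has $19$ variables.
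For $n\geq 26$, we regard it as a form on $R^{n-7}$ that does not involve the remaining variables. This does not affect condition (3) of Theorem~\ref{introthm:criterion}.
By that theorem and Propositions~\ref{prop:extension}, \ref{prop:yes}, and~\ref{prop:no}, the $n$-dimensional varieties $U_{q_\lambda}$ satisfy statements (1) and (2).

It remains to write $U_{q_\lambda}$ as the complement of a hypersurface of the required degree.
Multiplying $\alpha,\beta,X_1,\dots,X_4$ by $(t_1t_2)^{N}$ and $z$ by $t_1^{N'}$ is an automorphism of $T\times\aff^{n-7}$.
It transforms $1+q_\lambda$ into
\[
f_\lambda:=1+(t_1t_2)^{2N}\det X+t_1^{N'}z\sum_{i=1}^4g_iy_i.
\]
Fix $N$ so large that $f_\lambda$ is a polynomial in $s_1,\dots,s_7$ and the $19$ variables of $q_\lambda$. Its coefficients lie in $\qq[\lambda^{\pm1}]$.
For $N'$ large, the terms of top degree come from the last summand.
Hence, $\deg f_\lambda$ is independent of $\lambda$ and $n$, and it takes every large value as $N'$ varies.

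The polynomial $f_\lambda$ is irreducible over $\cc(s_1,\dots,s_7)$, because its quadratic part has rank at least two.
It is primitive over $\cc[s_1,\dots,s_7]$, because its constant term is $1$.
So it is irreducible.
Let $F$ be the product of $x_0s_1\cdots s_7$ with the homogenization of $f_\lambda$, where $\{x_0=0\}$ is the hyperplane at infinity of $\aff^n$.
Then, $B_\lambda=\{F=0\}$ is reduced of degree $8+\deg f_\lambda$, and $\pp^n\setminus B_\lambda\simeq U_{q_\lambda}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{introthm:undecidable}]
Apply Theorem~\ref{introthm:universal} to a recursively enumerable set $S$ for which membership is undecidable.
From an integer $a$, one computes the equation of $B_{2^a}$, which has rational coefficients.
For this hypersurface, the answer to each of the two questions is positive if and only if $a\in S$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{introcor:constructible}]
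Take $S=\zz$ in Theorem~\ref{introthm:universal} and set $\mathcal{U}:=\{F\neq0\}\subset\pp^n\times\Gm$.
The set in question contains $2^\zz$ and is contained in $2^\zz\cdot 3^\zz$.
\end{proof}

\section{Quintic threefolds}\label{sec:quintic}

In this section, we prove Theorem~\ref{introthm:quintic}.
The base torus of Section~\ref{sec:quadrics} is replaced with a surface that has infinitely many open tori.
A regular form on a smooth variety is called \emph{logarithmic} if it has logarithmic poles on a normal crossing compactification.
We use three standard facts (see~\cite[Chapter 11]{Iit82}).
Pull-backs of logarithmic forms are logarithmic.
The logarithmic forms on a torus are the translation invariant ones.
A product $Y\times\aff^1$ has no non-zero logarithmic form of top degree.

Let $C:=xyz-x^3-y^3$ and $V:=\{C\neq0\}\subset\pp^2$.
As $\{C=0\}$ is a nodal cubic, $V$ carries a nowhere vanishing logarithmic $2$-form $\omega$.

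\begin{lemma}\label{lem:curves}
The union of the sets $V\setminus T$, where $T$ runs over the open tori of $V$, is a union of countably infinitely many irreducible curves.
\end{lemma}

\begin{proof}
Let $T\subset V$ be an open torus and $Z:=V\setminus T$.
As $T$ is affine, $Z$ has pure dimension one.
Consider the exact sequence of cohomology with complex coefficients
\[
H^2(V)\rightarrow H^2(T)\rightarrow H^1_c(Z)^\vee\rightarrow H^3(V)=0.
\]
The form $\omega|_T$ is a non-zero multiple of $\Omega_2$, so the first map is onto and $H^1_c(Z)=0$.
This group surjects onto $H^1_c$ of the normalization of $Z$. Hence, each component of $Z$ has normalization $\aff^1$.
The morphisms $\aff^1\rightarrow V$ form countably many families of finite type.
If uncountably many curves occurred in this way, there would be a dominant morphism $Y\times\aff^1\rightarrow V$ with $Y$ a smooth curve.
This is impossible, as $\omega$ would pull back to a non-zero logarithmic $2$-form.

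It remains to find infinitely many open tori.
We have $V=\widetilde V/\boldsymbol{\mu}_3$, where $\widetilde{V}:=\{C=1\}\subset\aff^3$ and $\boldsymbol{\mu}_3$ acts by scalars.
The map
\[
(x,y,z)\mapsto(x',y,z'):=(yz-x^2,\ y,\ yz^2-x^2z-xy^2)
\]
is an involution of $\widetilde V$, since $xx'=y^3+1$ and $yz'=x+x'^2$ on $\widetilde V$.
Let $\sigma$ be this involution followed by the swap of the first two coordinates, and set $f_k:=x\circ\sigma^k$.
These regular functions satisfy
\[
f_0=x,\qquad f_1=y,\qquad f_{k-1}f_{k+1}=f_k^3+1,
\]
which are the exchange relations of a cluster algebra of rank two~\cite{FZ02}.
The open set $\widetilde T_0:=\{xy\neq 0\}$ is a torus. So $\widetilde T_k:=\sigma^{-k}(\widetilde T_0)$ is a torus with coordinates $f_k,f_{k+1}$.
By the recurrence, each $f_k$ is an eigenfunction of $\boldsymbol{\mu}_3$.
Thus, $\boldsymbol{\mu}_3$ acts on $\widetilde T_k$ by translations, and the quotient is an open torus of $V$.

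If two of the $\widetilde T_k$ coincide, then $\widetilde T_j=\widetilde T_0$ for some $j\geq1$.
In that case, $f_{j+1}$ is a multiple of a monomial $x^ay^b$. We have $a\geq0$, because $f_{j+1}$ is regular along the lines $\{x=0,\ y^3=-1\}$ of $\widetilde V$.
On the other hand, the $x$-adic valuations of $f_0,f_1,f_2,\dots$ in $\cc(x,y)$ form the decreasing sequence $1,0,-1,-3,-8,\dots$.
So $a<0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{introthm:quintic}]
For a point $P=[1:a:b]\in V$, consider the reduced quintic
\[
B_P:=\bigl\{C(x,y,z)\cdot\bigl((y-ax)y_1+(z-bx)y_2\bigr)=0\bigr\}\subset\pp^4.
\]
The projection $\pi\colon\pp^4\setminus B_P\rightarrow V$ to $[x:y:z]$ is smooth, its image is $V\setminus\{P\}$, and its non-empty fibers are irreducible.
We claim that $\pp^4\setminus B_P$ contains an open torus if and only if $V\setminus\{P\}$ does.

Let $T\subset V\setminus\{P\}$ be an open torus.
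On $T$, the bundle $\mathcal{O}(1)$ is trivial, and $y-ax$ and $z-bx$ have no common zero.
So $\pi^{-1}(T)\simeq T\times\Gm\times\aff^1$, which contains an open torus.

Conversely, let $\TT\subset\pp^4\setminus B_P$ be an open torus.
The form $\pi^*\omega|_\TT$ is logarithmic, hence translation invariant, and its kernel is the relative tangent bundle of $\pi$.
Therefore, the non-empty fibers of $\pi|_\TT$ are the cosets of a connected Lie subgroup $\TT'$.
This subgroup is itself a fiber, so it is Zariski closed and hence a subtorus.
The induced morphism $\TT/\TT'\rightarrow V\setminus\{P\}$ is injective. By Zariski's main theorem, it is an open embedding.
This proves the claim.

By Lemma~\ref{lem:curves}, the points $P\in V\cap\{x\neq0\}$ for which $\pp^4\setminus B_P$ contains an open torus form a union of countably infinitely many curves.
This set is dense and contains no non-empty open set, so it is not constructible.
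It is the preimage of the set in the statement under the morphism $P\mapsto B_P$.
\end{proof}

\section{Examples and questions}\label{sec:ex}

In this section, we discuss the scope of the main theorems.
The hypersurfaces constructed in Section~\ref{sec:main} have nine components.
The first example shows that, in affine space, one component suffices for the problem of open tori.

\begin{example}\label{ex:irreducible}
Let $f$ be a non-zero polynomial on $\aff^n$, and set
\[
U:=\{f\neq0\}\subset\aff^n\qquad\text{and}\qquad U':=\{1+yf^2\neq0\}\subset\aff^n\times\aff^1.
\]
The polynomial $\tau:=1+yf^2$ is irreducible.
The preimage of $U$ in $U'$ is $U\times\Gm$, so an open torus of $U$ gives one of $U'$.
Conversely, let $\TT\subset U'$ be an open torus.
By Lemma~\ref{lem:section}, the fiber of $\tau|_\TT$ over $1$ is a torus, and $d\tau$ does not vanish along it.
Since $d\tau$ vanishes where $f=0$, this fiber is an open subset of $\{y=0,\ f\neq0\}\simeq U$.
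Taking $f=s_1\cdots s_7f_\lambda$, we conclude that it is undecidable whether the complement of an irreducible hypersurface in $\aff^{27}$ contains an open torus.
\end{example}

\begin{example}\label{ex:not-lc}
The varieties $U_{q_\lambda}$ of Section~\ref{sec:main} are covered by affine lines, up to a proper closed subset.
Indeed, the additive group acts on them by
\[
(y_1,y_2)\mapsto(y_1+\eta g_2,\ y_2-\eta g_1).
\]
Hence, they carry no non-zero logarithmic form of top degree.
A log canonical pair $(\pp^n,B)$ with $\deg B\geq n+1$ would provide such a form.
So $(\pp^n,B_\lambda)$ is not log canonical for $d\geq n+1$.
The same holds for the quintics $B_P$.
When $U_{q_\lambda}$ is of cluster type, the volume form that we construct has further poles, along the divisors $\{x_i=0\}$, $i\geq 3$, in the proof of Theorem~\ref{introthm:criterion}.
These divisors depend on a solution of the Diophantine system.
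\end{example}

For a log Calabi--Yau pair, all the poles of the volume form are given in advance, and our method does not apply.

\begin{question}\label{quest:lc}
Is there an algorithm that decides whether a projective log Calabi--Yau pair over $\qq$, of arbitrary dimension, is of cluster type?
\end{question}

We have not tried to optimize the bound $n\geq 26$, and Theorem~\ref{introthm:quintic} suggests that it is far from sharp.

\begin{question}
What is the smallest $n$ for which the existence of an open torus in the complement of a hypersurface of $\pp^n$ is undecidable?
Is this problem decidable for surfaces of arbitrary degree in $\pp^3$?
\end{question}

\end{document}
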